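\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Eis}{\mathcal{E}_1^*}
\newcommand{\Lalg}{L^{(\mathrm{alg})}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\psib}{\overline{\psi}}

\title[Central $L$-values of twists of $X_0(27)$]{On the $2$-adic and $3$-adic lower bounds for central $L$-values of twists of $X_0(27)$}
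\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kezuka gave lower bounds for the $2$-adic valuation of the algebraic central $L$-value in a family of quadratic twists of $X_0(27)$, and for its $3$-adic valuation in a family of cubic twists. We give one short proof of both bounds. It uses a single elliptic function and an alternating sum of $L$-values in which only one term is primitive. The cubic bound is obtained under a weaker hypothesis than the original one.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $A$ over $\Q$, write $\Omega_A$ for the least positive real period of a N\'eron differential and $c_\infty$ for the number of components of $A(\mathbb{R})$. A classical theorem says that
$$\Lalg(A,1)=\frac{L(A,1)}{c_\infty\Omega_A}$$
lies in $\Q$. When this number is non-zero, the $p$-part of the Birch--Swinnerton-Dyer conjecture is the equality
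\begin{equation}\label{bsd}
\ord_p\left(\Lalg(A,1)\right)=\ord_p\left(\#\Sha(A)\right)+\ord_p\left(\frac{\prod_q c_q}{\#(A(\Q))^2}\right),
\end{equation}
where the $c_q$ are the Tamagawa factors. The last term should therefore be a lower bound for the left-hand side. For curves with complex multiplication, Rubin \cite{rubin} treated the primes $p$ not dividing the number of roots of unity in the field of complex multiplication, and Burungale and Flach \cite{bf} have since proved \eqref{bsd} for every $p$. Both works rest on Iwasawa theory. Our subject is the elementary proof of the lower bound.

Let $K=\Q(\sqrt{-3})$, $\omega=\frac{-1+\sqrt{-3}}{2}$ and $\OK=\mathbb{Z}[\omega]$. The curve
\begin{equation}\label{model}
E=X_0(27):\; Y^2+Y=X^3-7
\end{equation}
has complex multiplication by $\OK$. In the coordinates $x=X$, $y=2Y+1$ it is the member $\lambda=1$ of the family
$$E(\lambda):\; y^2=4x^3-27\lambda.$$
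Following Kezuka \cite{kez1}, call a rational prime \emph{special split} if it splits completely in $K(x(E[4]))$, and \emph{cubic-special} if it splits completely in $K(E[27])$ but not in $K(E[27])((1-\omega)^{1/9})$. Let $k(D)$ be the number of distinct prime factors of an integer $D$, and put $\ord_p(0)=\infty$. We reprove the two main theorems of \cite{kez1}.

\begin{thm*}
If $D>1$ is square-free and all its prime factors are special split, then
$$\ord_2\left(\Lalg(E(D^3),1)\right)\geqslant 2k(D).$$
\end{thm*}

\begin{thm*}
If $D>1$ is cube-free and all its prime factors are cubic-special, or merely split completely in $K(E[9])$, then
$$\ord_3\left(\Lalg(E(D^2),1)\right)\geqslant k(D)+1.$$
\end{thm*}

In each case the right-hand side is the last term of \eqref{bsd}; see \cite[Section 2]{kez1}.

Elementary results of this kind go back to Zhao \cite{zhao}, who sums the $L$-values of all quadratic twists supported on $n$ given primes and argues by induction on $n$. His method is streamlined in \cite{cklz}, applied over $\Q(\sqrt{-3})$ in \cite{qiu,kez1}, and transferred to modular symbols in \cite{zhai,ans}. It works because just one term of the sum involves all $n$ primes. The corresponding sum of $3^n$ cubic twists has $2^n$ such terms. In \cite{kez1} these are separated by means of a family of weighted sums and a second induction. The case $n=1$ then needs a finer estimate, found by grouping division points in nines, and this is the source of the condition on $(1-\omega)^{1/9}$. The sequel \cite{kez2} keeps the separation argument. For products of split primes it gives the bound $k(D)$, and it reaches the full Tamagawa factor with the help of Rosu's theta function formulae \cite{rosu}. For quartic twists, Nomoto \cite{nomoto} deals with unequal exponents by iterating Zhao's induction.

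We avoid the separation problem altogether. Factor the one twisting character of interest as $\chi_1\cdots\chi_n$, where each $\chi_j$ has order $p$ and prime conductor, and average against
$$(1-\chi_1)\cdots(1-\chi_n).$$
The values of this weight are divisible by $(1-e^{2\pi i/p})^n$, and its expansion has only one term involving all $n$ primes, whatever the exponents in $D$. We also sum the Eisenstein series over all six units of $K$ from the start. This gives, up to a constant, the function $y^2/(x^3-27)$. At the relevant division points it is integral at $2$ and divisible by $\sqrt{-3}$, and the latter accounts for the extra $1$ in the second theorem.

For $p=2$ our weight is Zhao's up to signs, and the treatment of the imprimitive terms is his, so the main saving is at $p=3$. Expanding a product of this shape is a known way to place elements in powers of an augmentation ideal; the idea is borrowed from Darmon \cite{darmon}, and \cite[Theorem 7.1]{ota} is a related result for Mazur--Tate elements. Finite formulae for $L$-values in terms of $\wp$, and their simplification by means of units, are classical \cite{bsd,stephens}; in \cite{kez1} the units $\pm1$ are used for $p=2$ and the cube roots of unity for $p=3$. The proofs below use only Facts \ref{cm}--\ref{red}, cubic reciprocity, the rationality of $\Lalg$ and the basic theory of elliptic curves.

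\section{Periods and Eisenstein Series.}

We regard $\overline{\Q}$ as a subfield of $\mathbb{C}$ and fix extensions of $\ord_2$ and $\ord_3$ to it, with $\ord_p(p)=1$. Put $\Omega=\Omega_E$. The period lattice of $dx/y$ on $E$ is $\LL=\Omega\OK$. Let $\wp$ and $\zeta$ be its Weierstrass functions, so that $\wp'^2=4\wp^3-27$.

The unit group $\bmu_6$ maps isomorphically onto $(\OK/3\OK)^\times$, so each ideal prime to $3$ has exactly one generator $a\equiv1\bmod 3$. Put $\psi((a))=a$. If $\chi$ is a character of $(\OK/m\OK)^\times$, extended by zero to the elements not prime to $m$, we have the Hecke $L$-series
\begin{equation}\label{hecke}
L(\psib\chi,s)=\sum_{a\equiv1\bmod 3}\frac{\chi(a)\,\overline a}{|a|^{2s}}
=\prod_{\substack{\pi\equiv1\bmod 3\\ \pi\text{ prime}}}\left(1-\frac{\chi(\pi)\,\overline\pi}{|\pi|^{2s}}\right)^{-1}.
\end{equation}
We need three standard facts.

\begin{fact}[{\cite[Chapter II, \S\S9--10]{sil2}, \cite[Chapter 18]{ir}}]\label{cm}
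The Gr\"ossencharacter of $E/K$ is $\psi$. Thus $L(E,s)=L(\psib,s)$, and the Frobenius of a prime $\pi\equiv1\bmod3$ not dividing $m$ acts on $E[m]$ as multiplication by $\pi$. For a cube-free integer $D$ prime to $6$, the series $L(E(D^2),s)$ is given by \eqref{hecke} with $\chi(a)$ equal to the cubic residue symbol $\left(\frac Da\right)_3$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1, Proposition 1.5]{gs}}]\label{eis}
For $z\notin\LL$, the series $\sum_{w\in\LL}(\overline z+\overline w)|z+w|^{-2s}$ continues analytically to $s=1$. Its value there is
$$\Eis(z)=\zeta(z)-\alpha z-\beta\overline z,$$
where the constants $\alpha$ and $\beta$ depend only on $\LL$.
\end{fact}

The series shows that $\Eis$ is $\LL$-periodic and that $\Eis(uz)=u^{-1}\Eis(z)$ for $u\in\bmu_6$.

\begin{fact}[{\cite[Proposition VII.3.1]{sil1}}]\label{red}
On a Weierstrass equation with good reduction at a place above $p$, reduction is injective on the torsion points of order prime to $p$. In particular, the non-zero ones have integral coordinates at that place.
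\end{fact}

We first dispose of the periods of the twists.

\begin{lem}\label{period}
If $\lambda\equiv1\bmod 12$ is positive and free of sixth powers, then for $p=2,3$ we have
$$\ord_p\left(\Lalg(E(\lambda),1)\right)=\ord_p\left(\frac{L(E(\lambda),1)}{\Omega}\right).$$
\end{lem}

\begin{proof}
Putting $y=2Y+1$ gives the integral equation $Y^2+Y=x^3-(27\lambda+1)/4$. Its discriminant $-3^9\lambda^2$ is negative and free of twelfth powers. Hence $c_\infty=1$, the equation is minimal, and $dx/y$ is a N\'eron differential. Its lattice is $\lambda^{-1/6}\LL$, so $\Omega_{E(\lambda)}=\lambda^{-1/6}\Omega$, and $\lambda$ is prime to $p$.
\end{proof}

All our $L$-values will be expressed through the elliptic function
$$g(z)=\frac{\wp'(z)^2}{\wp(z)^3-27}=4+\frac{81}{\wp(z)^3-27}.$$

\begin{lem}\label{sum}
We have $\Eis(\Omega/3)=1$ and
$$\frac13\sum_{u\in\bmu_6}\Eis\left(\frac\Omega3+uz\right)=g(z)-2.$$
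\end{lem}

\begin{proof}
Call the left-hand side $f(z)$, and put $\eta=\Eis(\Omega/3)$. As the units sum to zero, the terms in $z$ and $\overline z$ from Fact \ref{eis} cancel. So $f$ is an elliptic function. Its poles are simple and lie at the six points $u\Omega/3$, and its residue at $-\Omega/3$ is $\frac13$.

The $3$-division polynomial of $E$ is $3x(x^3-27)$, so the real points of order $3$ are $(3,\pm9)$. Since $\wp$ increases on $(-\Omega/2,0)$, we get $\wp(-\Omega/3)=3$ and $\wp'(-\Omega/3)=9$. The six zeros of $\wp^3-27$ are therefore the points $u\Omega/3$, and the residue of $g$ at $-\Omega/3$ is $81/(3\cdot3^2\cdot9)=\frac13$. Both $f$ and $g$ are invariant under $\bmu_6$, so $f-g$ has no poles. It is thus equal to the constant $f(0)-g(0)=2\eta-4$.

To find $\eta$, take $z_0=(\omega-1)\Omega/3$. Modulo $\LL$ we have
$$\omega z_0\equiv z_0,\qquad \frac\Omega3+z_0\equiv\frac{\omega\Omega}3,\qquad \frac\Omega3-z_0\equiv\frac{\omega^2\Omega}3.$$
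Hence $f(z_0)=(\omega^{-1}+\omega^{-2})\eta=-\eta$. Also $\wp(z_0)=\wp(\omega z_0)=\omega\wp(z_0)$, so $\wp(z_0)=0$ and $g(z_0)=1$. Thus $-\eta-1=2\eta-4$, which gives $\eta=1$ and $f-g=-2$.
\end{proof}

Let $M\equiv1\bmod3$ be a non-unit of $\OK$ prime to $6$. Since $u-1$ divides $6$ for every unit $u\neq1$, the group $\bmu_6$ acts freely on $(\OK/M\OK)^\times$. Let $\mathcal C\subset\OK$ be a set of representatives for the orbits. We write $L_M$ for the series \eqref{hecke} restricted to the $a$ prime to $M$.

\begin{cor}\label{formula}
We have $L(\psib,1)/\Omega=\frac13$. If $\chi$ is a character modulo a divisor of $M$ which is trivial on $\bmu_6$, then
$$\frac{M\,L_M(\psib\chi,1)}{\Omega}=\sum_{c\in\mathcal C}\chi(3c)\left(g\left(\frac{c\Omega}M\right)-2\right).$$
\end{cor}

\begin{proof}
The $a\equiv1\bmod3$ prime to $M$ make up the classes $M+3c$ modulo $3M$, for $c\in(\OK/M\OK)^\times$. On such a class $\chi(a)=\chi(3c)$, and $a\Omega/(3M)$ runs over $\frac\Omega3+\frac{c\Omega}M+\LL$. Hence
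$$L_M(\psib\chi,1)=\frac{\Omega}{3M}\sum_{c\in(\OK/M\OK)^\times}\chi(3c)\,\Eis\left(\frac\Omega3+\frac{c\Omega}M\right),$$
and in the same way $L(\psib,1)=\frac\Omega3\Eis(\frac\Omega3)$. Now collect the terms into orbits and apply Lemma \ref{sum}.
\end{proof}

\begin{lem}\label{int}
If $z$ is a non-zero torsion point of $\mathbb C/\LL$ of order prime to $6$, then
$$\ord_2(g(z))\geqslant0\qquad\text{and}\qquad\ord_3(g(z))\geqslant\tfrac12.$$
\end{lem}

\begin{proof}
Let $P=(x,y)=(\wp(z),\wp'(z))$, so that
$$g(z)=\frac{y^2}{x^3-27}=\frac{4y^2}{y^2-81}.$$
The equation \eqref{model} has good reduction at $2$, so $x$ and $y$ are integral at $2$ by Fact \ref{red}. If $\ord_2(x-3\omega^i)>0$ for some $i$, then $P$ has the same reduction as one of the points $(3\omega^i,\pm9)$ of order $3$, contrary to Fact \ref{red}. Hence $x^3-27$ is a unit at $2$, and the first inequality follows.

The roots of $4x^3-27$ are $r,\omega r,\omega^2r$, where $r=3/\sqrt[3]4$. Put $d=(\omega-1)r$, so that $\ord_3(d)=\frac32$. The substitution $x=r+dU$, $y=2d^{3/2}V$ gives the Legendre form
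$$V^2=U(U-1)(U-1-\omega),$$
which has good reduction at $3$ because $\omega$ and $1+\omega$ are units. By Fact \ref{red}, $V(P)$ is integral at $3$. Thus $\ord_3(y^2)\geqslant\frac92$, whence $\ord_3(y^2-81)=4$, and the second inequality follows.
\end{proof}

\section{The Induction Argument.}

\begin{thm}\label{main}
Let $p=2$ or $3$, let $n\geqslant1$, and let $\pi_1,\ldots,\pi_n$ be distinct prime elements of $\OK$, all congruent to $1$ modulo $3p$. For each $j$, let $\chi_j$ be a character of $(\OK/\pi_j\OK)^\times$ of order $p$ which is trivial on $\bmu_6$. Then
$$\ord_p\left(\frac{L(\psib\chi_1\cdots\chi_n,1)}{\Omega}\right)\geqslant
\begin{cases} n&\text{if }p=2,\\ \frac12(n+1)&\text{if }p=3.\end{cases}$$
\end{thm}

\begin{proof}
Put $(\delta,\epsilon)=(1,0)$ if $p=2$ and $(\delta,\epsilon)=(\frac12,\frac12)$ if $p=3$. The bound to be proved is $n\delta+\epsilon$, and every $p$-th root of unity $\xi$ satisfies $\ord_p(1-\xi)\geqslant\delta$. We use induction on $n$.

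Take $M=\pi_1\cdots\pi_n$. It is prime to $6$, since $-2\not\equiv1\bmod 3p$. For a subset $T$ of $S=\{1,\ldots,n\}$, let $\chi_T=\prod_{j\in T}\chi_j$, a character modulo $\prod_{j\in T}\pi_j$. The Euler product \eqref{hecke} gives
\begin{equation}\label{euler}
\Lambda_T:=\frac{M\,L_M(\psib\chi_T,1)}{\Omega}
=\frac{L(\psib\chi_T,1)}{\Omega}\prod_{j\in T}\pi_j\prod_{j\notin T}\bigl(\pi_j-\chi_T(\pi_j)\bigr).
\end{equation}
So we must show that $\ord_p(\Lambda_S)\geqslant n\delta+\epsilon$.

If $T\neq\emptyset$, then $\chi_T$ is a non-trivial character of $(\OK/M\OK)^\times/\bmu_6$, and its sum over $\mathcal C$ is zero. Corollary \ref{formula} therefore gives
\begin{equation}\label{key}
2\,\#(\mathcal C)+\sum_{T\subseteq S}(-1)^{\#(T)}\Lambda_T=\sum_{c\in\mathcal C}g\left(\frac{c\Omega}M\right)\prod_{j=1}^n\bigl(1-\chi_j(3c)\bigr).
\end{equation}
It suffices to check that every term of \eqref{key} other than $\pm\Lambda_S$ has valuation at least $n\delta+\epsilon$.

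(i) In each term on the right, $g$ contributes at least $\epsilon$ by Lemma \ref{int}, and each of the other $n$ factors contributes at least $\delta$.

(ii) The terms
$$2\,\#(\mathcal C)=\frac13\prod_{j=1}^n(\N\pi_j-1)\qquad\text{and}\qquad\Lambda_\emptyset=\frac13\prod_{j=1}^n(\pi_j-1)$$
both lie in $\frac13(3p)^n\OK$. Their valuation is thus at least $n$ if $p=2$, and at least $2n-1\geqslant\frac12(n+1)$ if $p=3$.

(iii) There remain the terms with $\emptyset\neq T\neq S$, of which there are none when $n=1$. In \eqref{euler}, the first factor contributes at least $\#(T)\delta+\epsilon$ by the induction hypothesis. Each of the $n-\#(T)$ factors $\pi_j-\chi_T(\pi_j)$ contributes at least $\delta$, because $\pi_j\equiv1\bmod p$ and $\chi_T(\pi_j)$ is a $p$-th root of unity.
\end{proof}

\section{Quadratic Twists.}

\begin{thm}\label{quad}
If $D>1$ is square-free and all its prime factors are special split, then
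$$\ord_2\left(\Lalg(E(D^3),1)\right)\geqslant 2k(D).$$
\end{thm}

\begin{proof}
Each prime $q\mid D$ splits in $K$, say $q=\pi\overline\pi$ with $\pi\equiv1\bmod3$. The Frobenius of $\pi$ fixes the $x$-coordinate of a generator of the $\OK$-module $E[4]$, so $\pi\equiv\pm1\bmod4$ by Fact \ref{cm}. Hence $\pi\equiv\overline\pi\equiv1\bmod6$ and $q\equiv1\bmod12$. The last congruence shows that the quadratic residue symbols modulo $\pi$ and $\overline\pi$ are trivial on $\bmu_6$.

As $D\equiv1\bmod12$, the series $L(E(D^3),s)$ is the twist of $L(E,s)=L(\psib,s)$ by the Jacobi symbol $\left(\frac{\cdot}{D}\right)$. It is therefore $L(\psib\chi,s)$, where
$$\chi(a)=\prod_{q\mid D}\left(\frac{a\overline a}{q}\right)=\prod_{q=\pi\overline\pi\,\mid\, D}\left(\frac a\pi\right)_2\left(\frac a{\overline\pi}\right)_2.$$
Apply Theorem \ref{main} with $p=2$ and $n=2k(D)$, and then Lemma \ref{period}.
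\end{proof}

\begin{remark}
Theorem \ref{main} also contains the version over $K$ in \cite[Theorem 3.13]{kez1}. There $D\equiv1\bmod4$ is a product of $n$ distinct primes of $K$ above special split primes, and the twisting character is $\left(\frac Da\right)_2=\left(\frac aD\right)_2$ by quadratic reciprocity in $K$. According to the tables of \cite[Appendix B]{kez1}, equality holds in Theorem \ref{quad} for $D=157$, where the algebraic $L$-value is $12$.
\end{remark}

\section{Cubic Twists.}

Since $K(E[9])\subset K(E[27])$, the next theorem applies to every cube-free product of cubic-special primes.

\begin{thm}\label{cubic}
If $D>1$ is cube-free and all its prime factors split completely in $K(E[9])$, then
$$\ord_3\left(\Lalg(E(D^2),1)\right)\geqslant k(D)+1.$$
\end{thm}

\begin{proof}
Write $D=\pi_1^{e_1}\cdots\pi_n^{e_n}$, with $n=2k(D)$ distinct primes $\pi_j\equiv1\bmod3$ and $e_j\in\{1,2\}$. The Frobenius of $\pi_j$ is trivial on $E[9]$, so $\pi_j\equiv1\bmod9$ by Fact \ref{cm}. Hence $\N\pi_j\equiv1\bmod18$, and the character $\chi_j=\bigl(\frac{\cdot}{\pi_j}\bigr)_3^{e_j}$, which has order $3$, is trivial on $\bmu_6$. For $a\equiv1\bmod3$, cubic reciprocity \cite[Chapter 9]{ir} gives
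$$\left(\frac Da\right)_3=\left(\frac aD\right)_3=\chi_1(a)\cdots\chi_n(a).$$
So $L(E(D^2),s)=L(\psib\chi_1\cdots\chi_n,s)$ by Fact \ref{cm}. Theorem \ref{main} and Lemma \ref{period} now yield
$$\ord_3\left(\Lalg(E(D^2),1)\right)\geqslant k(D)+\tfrac12.$$
The left-hand side is an integer or $\infty$, since $\Lalg(E(D^2),1)\in\Q$, and the theorem follows.
\end{proof}

\begin{remark}
The same characters $\chi_j$ give the bound $\frac12(n+1)$ over $K$ of \cite[Theorem 4.13]{kez1}, for any cube-free $D\in\OK$ which is a product of powers of $n\geqslant1$ distinct primes congruent to $1$ modulo $9$. The prime $73=\N(1+9\omega)$ is covered by Theorem \ref{cubic}, although it is not cubic-special. For $D=73$ the algebraic $L$-value listed in \cite[Appendix B]{kez1} is $9$, so the bound is attained.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ans} T. Adachi, K. Nomoto and R. Shii, \emph{The $2$-adic valuations of the algebraic central $L$-values for quadratic twists of weight $2$ newforms}, arXiv:2403.11474.

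\bibitem{bsd} B. J. Birch and H. P. F. Swinnerton-Dyer, \emph{Notes on elliptic curves. II}, J. Reine Angew. Math. \textbf{218} (1965), 79--108.

\bibitem{bf} A. Burungale and M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, arXiv:2206.09874.

\bibitem{cklz} J. Coates, M. Kim, Z. Liang and C. Zhao, \emph{On the $2$-part of the Birch--Swinnerton-Dyer conjecture for elliptic curves with complex multiplication}, arXiv:1303.5218.

\bibitem{darmon} H. Darmon, \emph{Thaine's method for circular units and a conjecture of Gross}, Canad. J. Math. \textbf{47} (1995), 302--317.

\bibitem{gs} C. Goldstein and N. Schappacher, \emph{S\'eries d'Eisenstein et fonctions $L$ de courbes elliptiques \`a multiplication complexe}, J. Reine Angew. Math. \textbf{327} (1981), 184--218.

\bibitem{ir} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Graduate Texts in Mathematics 84, Springer, 1990.

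\bibitem{kez1} Y. Kezuka, \emph{On the $p$-part of the Birch--Swinnerton-Dyer conjecture for elliptic curves with complex multiplication by the ring of integers of $\Q(\sqrt{-3})$}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018). Numbering as in arXiv:1605.08245.

\bibitem{kez2} Y. Kezuka, \emph{Tamagawa number divisibility of central $L$-values of twists of the Fermat elliptic curve}, arXiv:2003.02772.

\bibitem{nomoto} K. Nomoto, \emph{Lower bound for the $2$-adic valuations of central $L$-values of elliptic curves with complex multiplication}, arXiv:2207.10380.

\bibitem{ota} K. Ota, \emph{Kato's Euler system and the Mazur--Tate refined conjecture of BSD type}, arXiv:1509.00682.

\bibitem{qiu} D. Qiu, \emph{On $p$-adic valuations of $L(1)$ of elliptic curves with CM by $\sqrt{-3}$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{133} (2003), 1389--1407.

\bibitem{rosu} E. Rosu, \emph{Central values of $L$-functions of cubic twists}, arXiv:1711.03200.

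\bibitem{rubin} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

\bibitem{sil1} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{sil2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{stephens} N. M. Stephens, \emph{The Diophantine equation $X^3+Y^3=DZ^3$ and the conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{231} (1968), 121--162.

\bibitem{zhai} S. Zhai, \emph{The Birch--Swinnerton-Dyer exact formula for quadratic twists of elliptic curves}, arXiv:2102.11798.

\bibitem{zhao} C. Zhao, \emph{A criterion for elliptic curves with lowest $2$-power in $L(1)$}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 385--400.

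\end{thebibliography}

\end{document}
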